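\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\TT}{\mathfrak T}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\begin{document}
\title[Primitive equations without thermal diffusivity]{Global well-posedness of the two-dimensional primitive equations without thermal diffusivity in a stress-driven channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, zero diffusivity, global well-posedness, vertical shear, normal form.}
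\subjclass[2020]{35Q86, 76D03, 86A05.}

\begin{abstract}
We study the two-dimensional viscous primitive equations with no diffusivity in any direction, in a periodic channel driven by stresses at the surface and at the bottom. We prove that a strong solution cannot break down while its vertical shear stays bounded away from zero. As a consequence, Lipschitz data generate a unique global strong solution whenever the stresses and the initial shear exceed $\sqrt2$ times the oscillation of the initial temperature. Neither the velocity nor the temperature gradient has to be small, and the stratification may be unstable. Under the same condition, global weak solutions exist for merely bounded initial temperature. The proof rests on a normal form which writes the horizontal derivative of the vertical velocity as a material derivative, up to a logarithmic error.
\end{abstract}
\maketitle

\section{Introduction}

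The primitive equations describe large-scale flows of the ocean and the atmosphere in hydrostatic balance. When viscosity and thermal diffusivity act in all directions, global weak solutions were constructed by Lions, Temam and Wang \cite{LTW1,LTW2}. Global strong solutions were obtained by Cao and Titi \cite{CT07}, see also \cite{Kob,KZ}. Without dissipation, smooth solutions may blow up \cite{CINT,Wong}.

Between these two extremes one wants to know which part of the dissipation is needed. Global well-posedness survives if the temperature is diffused only vertically \cite{CT12} or only horizontally \cite{CLT14}, even in the absence of vertical viscosity \cite{CLT16,CLT20}. In the case of full viscosity and horizontal diffusivity, Li and Yuan \cite{LY} treated cylindrical domains and data with only a vertical derivative in $L^2$. Wang and Ziane \cite{WZ} recently treated a no-slip bottom. All of these theorems use some diffusion of the temperature. When there is none, the results known to us are local or perturbative, even in two dimensions: see Luo, Wang and Du \cite{LWD} for local well-posedness under strict stratification, and Luo and Wang \cite{LW} for global stability and decay.

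This is in contrast with the two-dimensional viscous Boussinesq equations, which are globally regular without diffusivity \cite{Chae,HL}. The reason is that in the hydrostatic system the vertical velocity $w$ gains no horizontal regularity over the temperature $T$. Up to a smoother remainder, $w=\partial_z^{-2}T$. Thus $\partial_xw$ is as large as $\partial_xT$, and $\nabla T$ obeys an equation of Riccati type. For the same reason, the usual compactness arguments do not identify the weak limit of $wT$.

We show that vertical shear can take the place of thermal diffusivity. Consider
\begin{gather}
\partial_tv+v\partial_xv+w\partial_zv+\partial_xp-\Delta v=0,\label{e1}\\
\partial_zp+T=0,\qquad \partial_xv+\partial_zw=0,\label{e2}\\
\partial_tT+v\partial_xT+w\partial_zT=0,\label{eT}
\end{gather}
in the channel $\Omega=\mathbb T\times(0,1)$, where $\mathbb T=\mathbb R/\mathbb Z$ and $\Delta=\partial_x^2+\partial_z^2$. On the bottom $\Gamma_b=\{z=0\}$ and on the surface $\Gamma_u=\{z=1\}$ we prescribe
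\begin{equation}\label{bc}
w|_{\Gamma_b\cup\Gamma_u}=0,\qquad \partial_zv|_{\Gamma_b}=\tau_b,\qquad\partial_zv|_{\Gamma_u}=\tau_u,
\end{equation}
with given stresses $\tau_b,\tau_u\in C^\infty(\mathbb T\times[0,\infty))$. The initial condition is $(v,T)|_{t=0}=(v_0,T_0)$.

Write $u=(v,w)$, $D_t=\partial_t+u\cdot\nabla$ and $q=\partial_zv$. Differentiating \eqref{e1} in $z$ gives
\begin{equation}\label{eq}
D_tq-\Delta q=\partial_xT,\qquad q|_{\Gamma_b}=\tau_b,\quad q|_{\Gamma_u}=\tau_u,\quad q|_{t=0}=q_0:=\partial_zv_0.
\end{equation}
Let $\G$ be the inverse of $-\partial_z^2$ with Dirichlet conditions,
\[
\G f(z)=\int_0^1G(z,\zeta)f(\zeta)\,d\zeta,\qquad G(z,\zeta)=\min\{z,\zeta\}-z\zeta,
\]
and put $\B=\partial_z\G$. The vertical mean $\bar v$ of $v$ does not depend on $x$, and
\begin{equation}\label{BS}
v=\bar v(t)-\B q,\qquad w=\G\partial_xq,\qquad \bar v'(t)=\int_{\mathbb T}(\tau_u-\tau_b)\,dx .
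\end{equation}
Conversely, if \eqref{eq} and \eqref{BS} hold, then \eqref{e1}, \eqref{e2} and \eqref{bc} hold with a periodic pressure. We therefore work with \eqref{eT}, \eqref{eq} and \eqref{BS}. We always assume that
\begin{equation}\label{data}
\begin{gathered}
q_0\in W^{1,\infty}(\Omega),\qquad \int_0^1v_0\,dz\ \text{ is constant},\\
q_0|_{\Gamma_b}=\tau_b(\cdot,0),\qquad q_0|_{\Gamma_u}=\tau_u(\cdot,0).
\end{gathered}
\end{equation}
We write $Q_t=\Omega\times(0,t)$, $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$ and $\osc T_0=\operatorname{ess\,sup}T_0-\operatorname{ess\,inf}T_0$.

\begin{definition}\label{def}
A pair $(v,T)$ is a strong solution on $[0,\TT]$ if
\begin{gather*}
T\in W^{1,\infty}(Q_\TT),\qquad \partial_tq\in L^2(Q_\TT),\\
q\in L^\infty(0,\TT;W^{1,\infty}(\Omega))\cap L^2(0,\TT;H^2(\Omega)),
\end{gather*}
if \eqref{eT}, \eqref{eq} and \eqref{BS} hold a.e., and if the initial data are attained.

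It is a weak solution if $q,T\in L^\infty(Q_\TT)$, $\nabla q\in L^2(Q_\TT)$, \eqref{BS} and the boundary conditions in \eqref{eq} hold, and
\[
\partial_tq+\dv(uq)-\Delta q=\partial_xT,\qquad\partial_tT+\dv(uT)=0
\]
hold in the sense of distributions, with the given initial data.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{data} and let $T_0\in W^{1,\infty}(\Omega)$.

(i) There is a unique strong solution on a maximal interval $[0,t^*)$, and $(q,T)$ depends continuously on the data in $L^2$. If $t^*<\infty$, then $\inf_{Q_{t^*}}\partial_zv\leq0$.

(ii) Let $m$ be the smallest of $\inf\partial_zv_0$, $\inf\tau_b$ and $\inf\tau_u$, and suppose that
\begin{equation}\label{cond}
m>\sqrt2\,\osc T_0 .
\end{equation}
Then $t^*=\infty$ and $\partial_zv\geq m-\sqrt2\osc T_0$. Moreover, for any $\gamma\in(0,1)$ and $\TT>0$,
\begin{equation}\label{poly}
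\sup_{0\leq t\leq\TT}\|\nabla T(t)\|_\infty\leq\big(e+\|T_0\|_{C^\gamma}\big)^C\,\|\nabla T_0\|_\infty,
\end{equation}
where $C$ depends only on $\gamma$, $\TT$, $v_0$, the stresses and $\osc T_0$.
\end{theorem}

Since \eqref{cond} involves no derivative of $T_0$, we can also treat rough temperatures, including sharp fronts.

\begin{theorem}\label{thm2}
Assume \eqref{data}, $T_0\in L^\infty(\Omega)$ and \eqref{cond}. Then there is a global weak solution, and $w$ and $\nabla v$ are bounded on every $Q_\TT$.

If in addition $T_0\in C^\gamma(\overline\Omega)$ for some $\gamma\in(0,1)$, then the solution can be chosen so that $T(t)=T_0\circ\Phi_t^{-1}$. Here the $\Phi_t$ are bi-Lipschitz maps of $\overline\Omega$, locally uniformly in $t$, and the curves $t\mapsto\Phi_t(y)$ are trajectories of $u$.
\end{theorem}

\begin{remark}
Condition \eqref{cond} puts no upper bound on the velocity or on the stresses, and none on $\nabla T_0$. It says nothing about the sign of $\partial_zT_0$. For instance, every Lipschitz $T_0$ is admissible together with $v_0=\tau z$ and $\tau_b=\tau_u=\tau$, for any constant $\tau>\sqrt2\osc T_0$. Negative shear is covered by the symmetry $(x,v)\mapsto(-x,-v)$.
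\end{remark}

\begin{remark}
The theorems do not settle the problem without diffusivity in general. They give no global information for stress-free walls, where $\partial_zv$ vanishes on the boundary. Nor do they apply in three dimensions, where the shear vanishes in some horizontal direction at every point. We do not prove uniqueness of the solutions in Theorem \ref{thm2}.
\end{remark}

\begin{remark}
The mechanism is as follows. The bad part of $\partial_xw$ is a vertical average of $\partial_xT$. Seen from a particle at height $z$, the temperature at height $\zeta$ changes at the rate $-(v(\zeta)-v(z))\partial_xT(\zeta)$. Dividing by the relative velocity gives $\partial_xw=D_th+r$. When the shear does not vanish, $h$ is of order $L$ and $r$ is of order $L^2$, where $L$ is the logarithm of a H\"older norm of $T$. A change of variables in the linearized flow removes $D_th$. Since $r$ enters only off the diagonal, the resulting growth rate is $L$ rather than $L^2$, which is just enough for an argument of Beale--Kato--Majda type \cite{BKM}.

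Division by a relative velocity is the idea behind the representation of Glassey and Strauss \cite{GS} for the Vlasov--Maxwell system. The unknown used in Section \ref{s32} is an effective viscous flux in the sense of Hoff \cite{Hoff}; related unknowns appear in \cite{CT12,CLT20}. Monotonicity and the Crocco variables used in Section \ref{s6} come from the theory of Prandtl's equation \cite{OS}. In the isothermal case, the maximum principle for $\partial_zv$ is a basic tool in \cite{LT}.
\end{remark}

Section \ref{s2} contains preliminary lemmas and an approximate system. In Section \ref{s3} we estimate the velocity, with no assumption on the sign of the shear. Section \ref{s4} contains the normal form and the bound on the flow. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s5} and \ref{s6}.

The letter $C$ denotes positive constants which may change from one line to the next. Adding a constant to $T$ changes only the pressure, so we may assume that $\|T_0\|_\infty\leq A:=\frac12\osc T_0$.

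\section{Preliminaries}\label{s2}

The operators $\G$ and $\B$ act only in $z$. They are bounded on Lebesgue and H\"older spaces, and so is $\B\partial_z$, because
\begin{equation}\label{Bz}
\B\partial_zf=-f+\int_0^1f\,dz .
\end{equation}
We denote by $[f]_\gamma$ the H\"older seminorm in the horizontal variable,
\[
[f]_\gamma=\operatorname*{ess\,sup}_{x\neq x',\,z}\frac{|f(x,z)-f(x',z)|}{|x-x'|^\gamma},
\]
and by $C^{\gamma,\gamma/2}$ the usual parabolic H\"older space.

Let $S(t)$ and $S_N(t)$ be the heat semigroups on $\Omega$ with Dirichlet and Neumann conditions. Sine and cosine expansions show that
\begin{equation}\label{Sdiv}
S(t)\dv F=\partial_xS(t)F_1+\partial_zS_N(t)F_2,
\end{equation}
whatever the boundary values of $F$.

\begin{lemma}\label{heat}
Let $\widetilde S$ be $S$ or $S_N$, and let $\gamma\in(0,1)$ and $0<t\leq\TT$.

(i) We have $\|\widetilde S(t)f\|_\infty\leq\|f\|_\infty$, $[\widetilde S(t)f]_\gamma\leq Ct^{-\gamma/2}\|f\|_\infty$, and
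\[
\|\nabla\widetilde S(t)f\|_\infty\leq Ct^{-\frac12-\frac1r}\|f\|_r,\qquad 1\leq r\leq\infty .
\]
If $f$ is Lipschitz and vanishes on $\partial\Omega$, then $S(\cdot)f$ is bounded in $L^\infty(0,\TT;W^{1,\infty})$ and in $C^{\gamma,\gamma/2}(\overline{Q_\TT})$ by $C\|\nabla f\|_\infty$.

(ii) The function $Y(t)=\int_0^t\nabla\widetilde S(t-s)f(s)\,ds$ satisfies
\[
\|Y\|_{C^{\gamma,\gamma/2}(\overline{Q_\TT})}+\|\nabla Y\|_{L^8(Q_\TT)}\leq C\|f\|_{L^\infty(Q_\TT)} .
\]

(iii) If $\|f(s)\|_\infty\leq K$ and $[f(s)]_\gamma\leq Ke^Ls^{-\gamma/2}$ with $L\geq1$, then
\[
\int_0^t\|\partial_x\nabla\widetilde S(t-s)f(s)\|_\infty\,ds\leq CKL .
\]
\end{lemma}

\begin{proof}
After odd or even reflection in $z$, parts (i) and (ii) are the classical kernel and Calder\'on--Zygmund estimates for the heat equation on a torus, see \cite[Chapter IV]{LSU}.

In (iii) the kernel has zero mean in the horizontal variable. Hence
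\[
\|\partial_x\nabla\widetilde S(t)f\|_\infty\leq Ct^{-1}\min\big\{\|f\|_\infty,\ t^{\gamma/2}[f]_\gamma\big\}.
\]
Substituting $\rho=(t-s)/t$, we bound the integral in (iii) by
\[
CK\int_0^1\min\Big\{1,\ e^L\Big(\frac\rho{1-\rho}\Big)^{\gamma/2}\Big\}\frac{d\rho}\rho\leq CKL .\qedhere
\]
\end{proof}

We also use the singular Gr\"onwall inequality and the velocity averaging lemma.

\begin{lemma}[{see \cite[Lemma 7.1.1]{Hen}}]\label{gron}
Let $\alpha,\beta\in[0,1)$, and let $0\leq y\in L^1(0,\TT)$ satisfy $y(t)\leq at^{-\alpha}+b\int_0^t(t-s)^{-\beta}y(s)\,ds$. Then $y(t)\leq Cat^{-\alpha}$, where $C$ depends only on $\alpha$, $\beta$, $b$ and $\TT$.
\end{lemma}

\begin{lemma}[see \cite{DL}]\label{aver}
Let $f,g_0,g_1\in L^2(\mathbb R^3)$ satisfy $\partial_tf+y\partial_xf=g_0+\partial_yg_1$. Then, for every $\varphi\in C_c^\infty(\mathbb R)$,
\[
\Big\|\int f\varphi(y)\,dy\Big\|_{H^{1/4}(\mathbb R^2)}\leq C_\varphi\big(\|f\|_{L^2}+\|g_0\|_{L^2}+\|g_1\|_{L^2}\big).
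\]
\end{lemma}

To homogenize the boundary conditions, set
\[
\ell=(1-z)\tau_b+z\tau_u,\qquad \theta=q-\ell,\qquad g=\partial_x^2\ell-\partial_t\ell .
\]
Then $\theta$ vanishes on $\partial\Omega$, and \eqref{eq} is equivalent to
\begin{equation}\label{Duh}
\theta(t)=S(t)\theta_0+\int_0^tS(t-s)\big(\partial_xT-u\cdot\nabla q+g\big)\,ds,\qquad\theta_0=\theta|_{t=0}.
\end{equation}

\begin{proposition}\label{locq}
Let $T\in W^{1,\infty}(Q_\TT)$ be prescribed. Then \eqref{eq}--\eqref{BS} has a unique local solution $q$ with the regularity of a strong solution. It can be continued up to time $\TT$ as long as $\|\nabla q\|_\infty$ stays bounded.
\end{proposition}

\begin{proof}
The field $u$ is affine in $q$, with $\|u\|_\infty\leq|\bar v|+C\|q\|_{W^{1,\infty}}$. By Lemma \ref{heat}(i), the right-hand side of \eqref{Duh} is therefore a contraction on a ball of $L^\infty(0,t_0;W^{1,\infty})$. The time $t_0$ is bounded below in terms of $\|\nabla\theta_0\|_\infty$, $\|\partial_xT\|_{L^\infty}$, $\bar v$ and the stresses. Since $\theta_0\in H^1_0$ and the source in \eqref{Duh} is bounded, $\partial_tq$ and $\nabla^2q$ belong to $L^2$.
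\end{proof}

Solutions will be constructed by delaying the drift of the temperature. For $\eta\geq0$, put $\hat u(t)=u(t-\eta)$ if $t>\eta$, and $\hat u(t)=0$ otherwise. An \emph{$\eta$-solution} is defined like a strong solution, with \eqref{eT} replaced by
\begin{equation}\label{eTd}
\partial_tT+\hat u\cdot\nabla T=0 .
\end{equation}
Strong solutions correspond to $\eta=0$. In all cases $\hat u$ is bounded, divergence free and tangent to the walls. Thus the $L^r$ norms of $T$ are conserved, and $|T|\leq A$.

\section{A priori estimates on the velocity}\label{s3}

In this section we fix $\TT>0$ and $\gamma\in(0,1)$, and consider an $\eta$-solution on $[0,t_1]$ with $t_1\leq\TT$. We write $Q=Q_{t_1}$. The constants depend only on $\TT$, $\gamma$, the stresses, and upper bounds for $A$, $|\bar v(0)|$ and $\|q_0\|_{W^{1,\infty}}$. They do not depend on $\eta$, on $t_1$, or on any derivative of $T_0$.

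\subsection{Pointwise bounds on the shear}

\begin{proposition}\label{p31}
If $q_0$, $\tau_b$ and $\tau_u$ take values in $[m,m']$ up to time $t_1$, then
\[
m-2\sqrt2A\leq q\leq m'+2\sqrt2A\qquad\text{in }Q .
\]
\end{proposition}

\begin{proof}
We use Stampacchia's truncation method. If $\phi$ vanishes on $\partial\Omega$, then
\[
\sup_z|\phi|\leq\frac12\int_0^1|\partial_z\phi|\,dz,\qquad\sup_x|\phi|\leq\int_{\mathbb T}\Big(|\phi|+\frac12|\partial_x\phi|\Big)dx .
\]
Multiplying these and integrating, we get
\begin{equation}\label{FK}
\|\phi\|_2^2\leq\frac14\|\partial_z\phi\|_1\big(\|\partial_z\phi\|_1+\|\partial_x\phi\|_1\big)\leq\frac12\,|\{\phi\neq0\}|\,\|\nabla\phi\|_2^2 .
\end{equation}

For $k\geq m'$, let $\phi=(q-k)_+$ and $\omega(k)=\sup_{t\leq t_1}|\{q(t)>k\}|$. Test \eqref{eq} with $\phi$. The transport term vanishes, and the source contributes $-\int T\partial_x\phi\leq A\omega(k)^{1/2}\|\nabla\phi\|_2$. Therefore
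\[
\frac d{dt}\|\phi\|_2^2+\|\nabla\phi\|_2^2\leq A^2\omega(k).
\]
Since $\phi$ vanishes initially, \eqref{FK} gives $\|\phi(t)\|_2^2\leq\frac12A^2\omega(k)^2$. If $A=0$, this shows that $q\leq m'$. In general it gives
\[
(k'-k)^2\omega(k')\leq\tfrac12A^2\omega(k)^2\qquad\text{for }k'>k\geq m'.
\]
For $A>0$, take $k_j=m'+2\sqrt2A(1-2^{-j})$. Then $\omega(k_0)\leq1$ and $\omega(k_{j+1})\leq4^{j-1}\omega(k_j)^2$. By induction, $\omega(k_j)\leq4^{-j}$, which proves the upper bound. The lower bound follows in the same way from $(k-q)_+$.
\end{proof}

In particular, $|q|+|v|\leq C$.

\subsection{Estimates of $\partial_xv$ and $w$}\label{s32}

The next proposition shows that $\partial_xv-\B T$ is smoother than $T$. It also shows that $w$ is bounded, with no logarithmic loss.

\begin{proposition}\label{p32}
We have $\|u\|_{L^\infty(Q)}+\|\nabla v\|_{L^\infty(Q)}\leq C$ and
\begin{equation}\label{flux}
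\partial_xv=\B T-Z_0-Z_1,\qquad Z_0=\B\big(\partial_x\ell+S(t)(\partial_x\theta_0+T_0)\big),
\end{equation}
where $\|Z_1\|_{C^{\gamma,\gamma/2}(\overline Q)}+\|\partial_xZ_1\|_{L^2(Q)}\leq C$. Moreover,
\begin{gather}
\|q\|_{C^{\gamma,\gamma/2}(\overline Q)}+\|\nabla q\|_{L^8(Q)}\leq C,\label{q8}\\
[u(t)]_\gamma\leq C\big([T(t)]_\gamma+t^{-\gamma/2}\big).\label{uhol}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{BS}, $\partial_xv=-\B\partial_x\ell-\B\partial_x\theta$, and we compute $\B\partial_x\theta$ from \eqref{Duh}.

In the contribution of $T$, write $\partial_x^2=\Delta-\partial_z^2$. We have
\begin{gather*}
\Delta S(t-s)T=-\partial_s\big(S(t-s)T\big)+S(t-s)\partial_sT,\\
\B\partial_z^2S(t-s)T=-\partial_zS(t-s)T .
\end{gather*}
Using also \eqref{eTd}, we obtain
\begin{align*}
\int_0^t\B\partial_x^2S(t-s)T\,ds={}&-\B T(t)+\B S(t)T_0\\
&+\int_0^t\big(\partial_zS(t-s)T-\B S(t-s)\dv(\hat uT)\big)\,ds .
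\end{align*}
In the nonlinear term we use $u\cdot\nabla q=\partial_z(u\cdot\nabla v)$ and \eqref{Sdiv}. This gives \eqref{flux} with
\begin{align*}
Z_1=\int_0^t\Big(&\partial_zS(t-s)T-\B S(t-s)\dv(\hat uT)\\
&-\B\partial_z\,\partial_xS_N(t-s)(u\cdot\nabla v)+\B\partial_xS(t-s)g\Big)ds .
\end{align*}
Thus $Z_1$ is a sum of terms $\Pi Y$. Here $\Pi$ is the identity, $\B$ or $\B\partial_z$, and $Y$ is a component of an integral as in Lemma \ref{heat}(ii), with $f$ one of $T$, $\hat uT$, $u\cdot\nabla v$ and $g$.

Let $V(t)=\sup_{s\leq t}\|\partial_xv(s)\|_\infty$, which is finite by \eqref{BS}. Since $w=-\int_0^z\partial_xv$, we have $\|w(s)\|_\infty\leq V(s)$. As $v$, $q$ and $T$ are bounded, each $f$ satisfies $\|f(s)\|_\infty\leq C(1+V(s))$. Hence
\[
V(t)\leq C+C\int_0^t(t-s)^{-1/2}V(s)\,ds,
\]
where we used that the right-hand side is nondecreasing in $t$. Lemma \ref{gron} gives $V\leq C$. The bounds on $Z_1$ then follow from Lemma \ref{heat}(ii).

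The source in \eqref{Duh} equals $\dv((T,0)-uq)+g$, and $(T,0)-uq$ is bounded. So \eqref{q8} follows from \eqref{Sdiv} and Lemma \ref{heat}. Finally, $[Z_0(t)]_\gamma\leq Ct^{-\gamma/2}$ and $[w]_\gamma\leq[\partial_xv]_\gamma$, so \eqref{flux} implies \eqref{uhol}.
\end{proof}

\subsection{Estimates of $\nabla q$ and $\partial_tq$}

Put
\[
\Lambda=1+\sup_{t\leq t_1}\int_0^t\Big(\|\partial_x\nabla S(t-s)T(s)\|_\infty+\|\partial_xS(t-s)\partial_sT(s)\|_\infty\Big)ds .
\]
By Lemma \ref{heat}(i), \eqref{eTd} and the bound on $u$,
\begin{equation}\label{crude}
\Lambda\leq C\big(1+\|\nabla T\|_{L^\infty(Q)}\big).
\end{equation}
It is essential that the next estimate is linear in $\Lambda$.

\begin{proposition}\label{p33}
For a.e.\ $t\in(0,t_1)$,
\begin{equation}\label{qlip}
\|\nabla q(t)\|_\infty+\sqrt t\,\|\partial_tq(t)\|_\infty\leq C\Lambda .
\end{equation}
Furthermore,
\begin{equation}\label{wx}
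\partial_xw=-\G\partial_xT+\G D_tq+\theta ,
\end{equation}
and consequently $\sqrt t\,\|\nabla u(t)\|_\infty\leq C(1+\|\nabla T\|_{L^\infty(Q)})$.
\end{proposition}

\begin{proof}
Taking the gradient of \eqref{Duh} gives
\[
\|\nabla q(t)\|_\infty\leq C\Lambda+C\int_0^t(t-s)^{-1/2}\|\nabla q(s)\|_\infty\,ds .
\]
Hence $\|\nabla q\|_\infty\leq C\Lambda$ by Lemma \ref{gron}.

For the time derivative, write $f^\varepsilon(t)=\varepsilon^{-1}(f(t+\varepsilon)-f(t))$ for $t\leq t_1-\varepsilon$. Then
\[
\partial_t\theta^\varepsilon-\Delta\theta^\varepsilon=\partial_xT^\varepsilon+g^\varepsilon-\dv\big(u(t+\varepsilon)q^\varepsilon\big)-u^\varepsilon\cdot\nabla q .
\]
The last term contains $w^\varepsilon$, which is not controlled by $q^\varepsilon$. However, with $\psi=-\G q$ we have $u=(\bar v+\partial_z\psi,-\partial_x\psi)$, and so
\[
u^\varepsilon\cdot\nabla q=\partial_x\big(\bar v^\varepsilon q-\psi^\varepsilon\partial_zq\big)+\partial_z\big(\psi^\varepsilon\partial_xq\big).
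\]
Here $\|\psi^\varepsilon\|_\infty\leq y:=\|q^\varepsilon\|_\infty$.

We apply Duhamel's formula to $\theta^\varepsilon$. Since $T^\varepsilon$ is an average of time translates of $\partial_tT$, its contribution is at most $\Lambda$. The initial value $\theta^\varepsilon(0)$ is the average over $(0,\varepsilon)$ of
\[
\partial_t\theta=\dv\big(\nabla\theta+(T,0)-uq\big)+g .
\]
Hence $\|S(t)\theta^\varepsilon(0)\|_\infty\leq C\Lambda t^{-1/2}$. We estimate $\psi^\varepsilon\nabla q$ in $L^8$ and use Lemma \ref{heat}(i) with $r=8$. Altogether,
\[
y(t)\leq C\Lambda t^{-1/2}+C\int_0^t(t-s)^{-5/8}\big(1+\|\nabla q(s)\|_8\big)y(s)\,ds .
\]
H\"older's inequality and \eqref{q8} give
\[
y(t)^{8/7}\leq C\Lambda^{8/7}t^{-4/7}+C\int_0^t(t-s)^{-5/7}y(s)^{8/7}\,ds .
\]
By Lemma \ref{gron}, $y(t)\leq C\Lambda t^{-1/2}$. Letting $\varepsilon\to0$ proves \eqref{qlip}.

Finally, $\partial_xw=\G\partial_x^2q$ and $\partial_x^2q=D_tq-\partial_z^2\theta-\partial_xT$. Since $-\G\partial_z^2\theta=\theta$, this is \eqref{wx}. The bound on $\nabla u$ follows from \eqref{crude}, \eqref{qlip} and Proposition \ref{p32}.
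\end{proof}

\begin{corollary}\label{cor}
Let $\eta=0$, and let $L$ be any number with
\begin{equation}\label{L}
L\geq\sup_{t\leq t_1}\log\big(e+\|T(t)\|_{C^\gamma}\big).
\end{equation}
Then $\|D_tq(t)\|_\infty\leq CLt^{-1/2}$.
\end{corollary}

\begin{proof}
By \eqref{uhol}, both $T$ and $uT$ satisfy the hypotheses of Lemma \ref{heat}(iii) with $K=C$. Since $\partial_tT=-\dv(uT)$, that lemma and \eqref{Sdiv} give $\Lambda\leq CL$. The conclusion follows from \eqref{qlip} and the bound on $u$.
\end{proof}

\section{A priori estimates on the flow under monotone shear}\label{s4}

In this section $(v,T)$ is a strong solution on $[0,t_1]$, with $t_1\leq\TT$, such that
\begin{equation}\label{mono}
q\geq\mu>0\qquad\text{in }Q .
\end{equation}
The constants are as in Section \ref{s3}, and may also depend on $\mu$.

\subsection{The normal form}

\begin{proposition}\label{p41}
Let $L$ satisfy \eqref{L}. There is a function $h$, locally Lipschitz on $\overline\Omega\times(0,t_1]$, such that
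\[
\partial_xw=D_th+r,\qquad |h|\leq CL,\qquad |r|\leq CL^2t^{-1/2}\qquad\text{a.e. in }Q .
\]
\end{proposition}

\begin{proof}
We compare two heights $z$ and $\zeta$ at the same $(x,t)$, and we omit $(x,t)$ from the notation. Put
\[
\sigma=v(\zeta)-v(z),\qquad K(\sigma)=\frac\sigma{\sigma^2+\delta^2},\qquad\delta=\frac1{1+\|\nabla T\|_{L^\infty(Q)}},
\]
and define
\[
h(z)=\int_0^1\Psi\,d\zeta,\qquad\Psi=G(z,\zeta)\,K(\sigma)\,\big(T(\zeta)-T(z)\big).
\]
By \eqref{BS} and Propositions \ref{p32} and \ref{p33}, $\Psi$ is locally Lipschitz in all variables for $t>0$. So is $h$, and the computations below are valid a.e.

By \eqref{mono}, $|\sigma|\geq\mu|\zeta-z|$. Therefore
\begin{equation}\label{K}
|K(\sigma)|+|\sigma K'(\sigma)|\leq\frac2{|\sigma|}\leq\frac2{\mu|\zeta-z|}.
\end{equation}
Also $|T(\zeta)-T(z)|\leq\min\{2A,e^L|\zeta-z|^\gamma\}$, so that
\begin{equation}\label{dini}
\int_0^1\frac{|T(\zeta)-T(z)|}{|\zeta-z|}\,d\zeta\leq CL .
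\end{equation}
In particular, $|h|\leq CL$.

Introduce the two-point derivative
\[
\mathcal D=\partial_t+v(z)\partial_x+w(z)\partial_z+w(\zeta)\partial_\zeta .
\]
Since $w$ vanishes on the walls, $\int_0^1\partial_\zeta(w(\zeta)\Psi)\,d\zeta=0$. Hence
\begin{equation}\label{Dh}
D_th=\int_0^1\big(\mathcal D\Psi-\partial_xv(\zeta)\,\Psi\big)\,d\zeta .
\end{equation}
For a function $f$ of $(x,z,t)$, we have
\[
\mathcal D[f(z)]=(D_tf)(z),\qquad\mathcal D[f(\zeta)]=(D_tf)(\zeta)-\sigma\,\partial_xf(\zeta).
\]
We apply this to $T$ and to $v$. Using \eqref{eT} and the identity $\partial_zD_tv=D_tq$, we find
\[
\mathcal D\big(T(\zeta)-T(z)\big)=-\sigma\,\partial_xT(\zeta),\qquad
\mathcal D\sigma=\int_z^\zeta D_tq\,dz'-\sigma\,\partial_xv(\zeta).
\]
Corollary \ref{cor} and Proposition \ref{p32} then give
\begin{equation}\label{Dsig}
|\mathcal D\sigma|\leq CLt^{-1/2}|\sigma|,\qquad|\mathcal DG|\leq C .
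\end{equation}

Since $\sigma K(\sigma)=1-\delta^2/(\sigma^2+\delta^2)$, formula \eqref{Dh} becomes
\[
D_th=-\G\partial_xT+R_0+R_1,
\]
where
\begin{align*}
R_0&=\int_0^1G\,\frac{\delta^2}{\sigma^2+\delta^2}\,\partial_xT(\zeta)\,d\zeta,\\
R_1&=\int_0^1\Big[\big(\mathcal DG-G\,\partial_xv(\zeta)\big)K(\sigma)+G\,K'(\sigma)\,\mathcal D\sigma\Big]\big(T(\zeta)-T(z)\big)\,d\zeta .
\end{align*}
By the choice of $\delta$,
\[
|R_0|\leq\frac{\pi\delta}\mu\|\nabla T\|_\infty\leq\frac\pi\mu .
\]
By \eqref{K}, \eqref{dini} and \eqref{Dsig}, $|R_1|\leq CL^2t^{-1/2}$. Comparing with \eqref{wx}, we obtain $\partial_xw=D_th+r$ with
\[
r=\G D_tq+\theta-R_0-R_1 .
\]
The bound on $r$ now follows from Corollary \ref{cor}.
\end{proof}

\subsection{Lipschitz bound on the flow}

By Proposition \ref{p33}, $u\in L^1(0,t_1;W^{1,\infty})$. Thus $u$ has a measure-preserving, bi-Lipschitz flow $\Phi_{s,t}$ on $\overline\Omega$, and $T(t)=T(s)\circ\Phi_{s,t}^{-1}$. We write $\Phi_t=\Phi_{0,t}$.

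\begin{proposition}\label{p42}
For $0\leq t\leq t_1$,
\[
\Lip\Phi_t+\Lip\Phi_t^{-1}\leq\big(e+\|T_0\|_{C^\gamma}\big)^C .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The linearized flow.} Let $L$ satisfy \eqref{L}. The map $(y,t)\mapsto(\Phi_t(y),t)$ is bi-Lipschitz and preserves measure, so the chain rule is valid along a.e.\ trajectory. Along such a trajectory, a tangent vector $\xi(t)=\nabla\Phi_t(y)\xi(0)$ satisfies
\[
\dot\xi_1=\partial_xv\,\xi_1+q\,\xi_2,\qquad\dot\xi_2=\partial_xw\,\xi_1-\partial_xv\,\xi_2 .
\]
Put $\chi=\xi_2-h\xi_1$ and $a=\partial_xv+qh$. By Proposition \ref{p41}, the term $D_th$ cancels, and
\[
\dot\xi_1=a\,\xi_1+q\,\chi,\qquad\dot\chi=\big(r-2h\,\partial_xv-qh^2\big)\xi_1-a\,\chi .
\]
Here $|q|\leq C$, $|a|\leq CL$, and the coefficient in parentheses is at most $CL^2t^{-1/2}$ in absolute value. Therefore $E=L^2\xi_1^2+\chi^2$ satisfies
\[
|\dot E|\leq CLt^{-1/2}E,\qquad C^{-1}|\xi|^2\leq E\leq CL^2|\xi|^2 .
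\]
Integrating forward and backward in time, we find a constant $C_1\geq1$ such that
\begin{equation}\label{lip}
\Lip\Phi_{s,t}^{\pm1}\leq C_1L\exp\big(C_1L(\sqrt t-\sqrt s)\big),\qquad0\leq s\leq t\leq t_1 .
\end{equation}

\emph{Step 2. Bound on $L$.} Let $n(t)=\log(e+\|T(t)\|_{C^\gamma})$. This function is continuous, because the Lipschitz constants of $\Phi_{s,t}^{\pm1}$ tend to $1$ as $t-s\to0$. Choose $L_*$ so that $\log(C_1L)\leq L/4$ for all $L\geq L_*$, and put
\[
L_j=2^j\max\{n(0),L_*\}.
\]
Let $s_0=0$, and for $j\geq1$ let $s_j$ be the first time at which $n=L_j$, if there is one.

The constants do not depend on $t_1$, so we may apply \eqref{lip} on $[0,s_{j+1}]$ with $L=L_{j+1}$. Since $T(t)=T(s)\circ\Phi_{s,t}^{-1}$, this gives
\[
L_{j+1}\leq L_j+\tfrac14L_{j+1}+C_1L_{j+1}\big(\sqrt{s_{j+1}}-\sqrt{s_j}\big).
\]
Hence $\sqrt{s_{j+1}}-\sqrt{s_j}\geq1/(4C_1)$. Thus $s_j$ can exist only for $j\leq4C_1\sqrt\TT$, and $\sup n\leq Cn(0)$. The conclusion follows from \eqref{lip} with $L=Cn(0)$.
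\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{(a) Local existence.} Fix $\eta\in(0,1)$. Suppose that an $\eta$-solution has been constructed on $[0,j\eta]$, which is trivial for $j=0$. By Propositions \ref{p32} and \ref{p33}, $\hat u$ is bounded and belongs to $L^1(0,(j+1)\eta;W^{1,\infty})$. So \eqref{eTd} has a Lipschitz solution up to time $(j+1)\eta$. Proposition \ref{locq}, together with \eqref{crude} and \eqref{qlip}, extends $q$ up to that time. By induction, the $\eta$-solution $(q^\eta,T^\eta)$ exists on $[0,1]$.

Let $N(t)=\sup_{s\leq t}\|\nabla T^\eta(s)\|_\infty$, which is continuous. By Proposition \ref{p33},
\[
N(t)\leq N(0)\exp\Big(\int_0^t\|\nabla\hat u^\eta\|_\infty\,ds\Big)\leq N(0)\exp\big(C\sqrt t\,(1+N(t))\big).
\]
Hence $N\leq2N(0)$ on an interval $[0,t_0]$. The time $t_0$ depends only on the stresses and on upper bounds for $|\bar v(0)|$, $\|q_0\|_{W^{1,\infty}}$ and $\|T_0\|_{W^{1,\infty}}$.

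On this interval $(q^\eta,T^\eta)$ is bounded in the spaces of Definition \ref{def}, uniformly in $\eta$. Along a subsequence $\eta\to0$, both $q^\eta$ and $T^\eta$ converge uniformly. The fields $u^\eta$ and $\hat u^\eta$ converge weakly-$*$ in $L^\infty$ to the field given by \eqref{BS}. We pass to the limit in the divergence form of the equations and obtain a strong solution.

\textbf{(b) Uniqueness and continuous dependence.} Let $(v_1,T_1)$ and $(v_2,T_2)$ be strong solutions with the same stresses. Put $\tilde q=q_1-q_2$, $\tilde T=T_1-T_2$ and $\tilde u=u_1-u_2$. The difference $c=\bar v_1-\bar v_2$ is constant, and $\tilde q$ vanishes on the walls. By \eqref{BS},
\[
\|\tilde u\|_2\leq C\big(|c|+\|\nabla\tilde q\|_2\big).
\]
The energy estimate for the differences reads
\begin{align*}
\frac12\frac d{dt}\big(\|\tilde q\|_2^2+\|\tilde T\|_2^2\big)+\|\nabla\tilde q\|_2^2
&\leq\|\tilde T\|_2\|\nabla\tilde q\|_2\\
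&\quad+\|\tilde u\|_2\big(\|\nabla q_1\|_\infty\|\tilde q\|_2+\|\nabla T_1\|_\infty\|\tilde T\|_2\big).
\end{align*}
Young's and Gr\"onwall's inequalities bound $c^2+\|\tilde q\|_2^2+\|\tilde T\|_2^2$ by a multiple of its initial value. This proves uniqueness and continuous dependence, and so there is a maximal solution on some $[0,t^*)$.

\textbf{(c) Continuation.} Suppose that $t^*<\infty$ and that $q\geq\mu>0$ in $Q_{t^*}$. We apply Proposition \ref{p42} with $\TT=t^*$ and arbitrary $t_1<t^*$. It shows that $\|\nabla T\|_\infty$ is bounded on $[0,t^*)$. By \eqref{crude} and \eqref{qlip}, so is $\|q\|_{W^{1,\infty}}$. Then (a), applied at a time close to $t^*$, extends the solution beyond $t^*$. This contradiction completes the proof of (i).

Under \eqref{cond}, Proposition \ref{p31} gives
\[
q\geq m-2\sqrt2A=m-\sqrt2\osc T_0>0
\]
throughout the maximal interval. Hence $t^*=\infty$. Estimate \eqref{poly} follows from Proposition \ref{p42} and the formula $T(t)=T_0\circ\Phi_t^{-1}$.
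\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{(a) Approximation.} Extend $T_0$ evenly in $z$ and mollify it. This gives Lipschitz data $T_0^n$ with $|T_0^n|\leq A$ and $T_0^n\to T_0$ in $L^2$. Let $(v^n,T^n)$ be the global solutions of Theorem \ref{thm1} with data $(v_0,T_0^n)$. They satisfy
\[
q^n\geq\mu:=m-\sqrt2\osc T_0>0 .
\]
The bounds of Propositions \ref{p31} and \ref{p32} are uniform in $n$. By a diagonal argument it suffices to work on a fixed $Q=Q_\TT$.

Along a subsequence, $q^n$, $v^n$ and $Z_1^n$ converge uniformly, $\nabla q^n$ converges weakly in $L^2$, and $T^n$ and $w^n$ converge weakly-$*$ in $L^\infty$. Every term of the weak formulation then passes to the limit, except possibly $w^nT^n$. Integrating \eqref{flux} in $z$ gives
\begin{equation}\label{wn}
w^n=-\G T^n+\int_0^z(Z_0^n+Z_1^n)\,d\zeta,
\end{equation}
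and $Z_0^n$ converges in $L^2(Q)$. It is therefore enough to prove that $\G T^n$ is precompact in $L^2(Q)$.

\textbf{(b) Compactness of the vertical velocity.} We first bound $D_tv^n$, omitting the index $n$. By \eqref{BS}, \eqref{eq} and \eqref{flux},
\[
\partial_tv=\bar v'-\B\partial_tq=\bar v'-\partial_x(Z_0+Z_1)-\B\partial_z\big(\partial_zq-u\cdot\nabla v\big).
\]
The energy estimate for the heat equation bounds $\partial_xZ_0$ in $L^2(Q)$. Hence, by Proposition \ref{p32} and \eqref{Bz},
\begin{equation}\label{acc}
\|\partial_tv^n+u^n\cdot\nabla v^n\|_{L^2(Q)}\leq C .
\end{equation}

Since $q^n\geq\mu$, we can use the Crocco variable $y=v^n(x,z,t)$ in place of $z$. Define
\[
f^n(x,y,t)=\frac{T^n}{q^n}(x,z,t),\qquad g^n(x,y,t)=\frac{T^n(\partial_tv^n+u^n\cdot\nabla v^n)}{q^n}(x,z,t),
\]
and set both to zero when $y$ is outside the range of $v^n(x,\cdot,t)$. The functions $f^n$ are uniformly bounded and vanish for $|y|\geq C$. The functions $g^n$ are bounded in $L^2$ by \eqref{acc}.

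Test \eqref{eT} with $\varphi(x,v^n,t)$, where $\varphi$ is smooth and compactly supported in $0<t<\TT$. There is no boundary term, because $w^n$ vanishes on the walls. After the change of variables we obtain
\[
\partial_tf^n+y\,\partial_xf^n=-\partial_yg^n .
\]
We cut off in $(x,t)$ and apply Lemma \ref{aver}. Since $f^n$ is bounded, it follows that $\int f^n\varphi(y)\,dy$ is precompact in $L^2(\mathbb T\times(0,\TT))$ for every $\varphi\in C_c^\infty(\mathbb R)$.

Let $\zeta^n(x,\cdot,t)$ be the inverse of $v^n(x,\cdot,t)$, extended by the constants $0$ and $1$. Since $v^n$ converges uniformly and $q^n\geq\mu$, the functions $\zeta^n$ converge uniformly to a continuous function $\zeta$. We have
\[
\G T^n(x,z,t)=\int G\big(z,\zeta^n(x,y,t)\big)f^n(x,y,t)\,dy .
\]
The weight converges uniformly to $G(z,\zeta(x,y,t))$. On $|y|\leq C$, this continuous function is a uniform limit of finite sums of products $b(x,z,t)\varphi(y)$, with $b$ continuous and $\varphi\in C_c^\infty$. Hence $\G T^n$ is precompact in $L^2(Q)$.

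Thus $w^n\to w$ strongly in $L^2(Q)$, and the limit is a weak solution. It inherits the bounds on $w$ and $\nabla v$ from Proposition \ref{p32}.

\textbf{(c) H\"older data.} If $T_0\in C^\gamma$, then $T_0^n\to T_0$ uniformly and $\|T_0^n\|_{C^\gamma}\leq\|T_0\|_{C^\gamma}$. By Proposition \ref{p42} and the bound on $u^n$, the flows $\Phi_t^n$ and their inverses are equi-Lipschitz in space and time. Along a subsequence they converge uniformly to $\Phi_t$ and $\Phi_t^{-1}$. Therefore $T^n\to T_0\circ\Phi_t^{-1}$ uniformly.

By \eqref{wn}, $u^n\to u$ uniformly as well. Passing to the limit in
\[
\Phi_t^n(y)=y+\int_0^tu^n(\Phi_s^n(y),s)\,ds
\]
shows that the curves $t\mapsto\Phi_t(y)$ are trajectories of $u$.
\end{proof}

\end{document}
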